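\documentstyle[preprint,revtex]{aps}
\begin{document}
\draft

\begin{title}
Exact magnetization curve and modulated phase of the\\
frustrated spin-Peierls chain near saturation
\end{title}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We solve the frustrated spin-1/2 Heisenberg chain with adiabatic phonons,
the standard model of CuGeO$_3$, close to saturation and to leading order
in the inverse lattice stiffness $1/K$. The solution is rigorous, allows
arbitrary distortions, and holds for any frustration $\alpha\ge0$,
$\alpha\ne1/4$. The magnons self-trap. This raises the saturation field by
an explicit multiple of $K^{-2}$ and replaces the square-root law of the
magnetization by a curve that we give in closed form. For $\alpha>1/4$ the
lattice is modulated at a field-independent wave vector $2Q$, with
$\cos Q=-1/(4\alpha)$, which the usual rule $q=\pi(1+2m)$ does not contain.
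Above an explicit temperature we also obtain the boundary of this phase,
$T=(1-\cos Q)^2(1/2-m)/(2K)$.
\end{abstract}

\newpage

An antiferromagnetic spin-1/2 chain can lower its energy by distorting the
lattice that carries it, and a magnetic field controls which distortion is
chosen. A spin-Peierls (SP) system thus has a uniform phase (``U phase''),
a dimerized phase (``D phase'') and a modulated phase at high fields
(``M phase''). The best studied example is CuGeO$_3$.\cite{hase} Its M
phase is incommensurate,\cite{kiryukhin} and its magnetization has been
followed up to saturation.\cite{nojiri}

The usual model for this compound is, in units of the exchange $J$,
\begin{equation}
{\cal H}=\sum_j(1+\delta_j)\,{\bf S}_j\cdot{\bf S}_{j+1}
+\alpha\sum_j{\bf S}_j\cdot{\bf S}_{j+2}-hS^z+W(\delta),
\qquad W=\frac K2\sum_j\delta_j^2,
\label{ham}
\end{equation}
on a ring of $N$ sites with $\sum_j\delta_j=0$. In the adiabatic
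approximation the free energy is minimized over the $\delta_j$. The
proposed parameters are $J=160$ K, $\alpha=0.36$\cite{rd} and $J=150$ K,
$\alpha=0.24$.\cite{castilla}

Riera and Koval\cite{rk} (``RK'' in the following) computed the
magnetization curve, the saturation field and part of the phase diagram of
this model on rings of up to 16 sites. They imposed
$\delta_j=(-1)^j\delta$, and left open the wave vector of the M phase and
the M-U boundary. Later numerical work optimized all the
$\delta_j$.\cite{feiguin,schonfeld,vekua} It found soliton lattices and
plateaus, and it supported the rule $q=\pi(1+2m)$ of Cross,\cite{cross}
where $m$ is the magnetization per site. Exact Peierls states are known for
noninteracting fermions.\cite{belokolos,bdk} On a rigid lattice, the
frustrated chain near saturation has been treated as a dilute two-component
Bose gas,\cite{kolezhuk} and there are rigorous energy expansions for
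dilute gases in the continuum.\cite{ars} We know of no controlled solution
for the M phase of the interacting model (\ref{ham}).

The purpose of this work is to give such a solution near saturation, for
the infinite chain and with no ansatz for the distortion. The small
parameter is $1/K$; for CuGeO$_3$, $K\approx18$.\cite{schonfeld} We first
state the results. We then prove that the chain reduces to a continuum
problem, which is the main step, and solve that problem.

The magnon band has its minima at $\pm Q$, where it behaves as
$t(k\mp Q)^2$, and the rigid uniform chain saturates at $h_0$:
\begin{equation}
\begin{array}{llll}
0\le\alpha<1/4:\ & Q=\pi, & t=(1-4\alpha)/2,\ & h_0=2,\\
\alpha>1/4: & \cos Q=-1/(4\alpha),\ & t=2\alpha\sin^2Q, &
h_0=1+2\alpha+1/(8\alpha).
\end{array}
\end{equation}
We put $\gamma=1-\cos Q$, $g_0=\gamma^2/2$ and $g=g_0+g_1$, with
$g_1=\gamma^2/4$ for $\alpha>1/4$ and $g_1=0$ for $\alpha<1/4$. Let $f_K$
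be the minimal free energy per site for $N\to\infty$, measured from the
energy of the undistorted polarized state. Let $m$ and
$\Gamma_l=N^{-1}\sum_j\delta_j\delta_{j+l}$ be evaluated along any
sequence of minimizers for which they converge. We then let $K\to\infty$
with
\begin{equation}
h=h_0-\mu/K^2,\qquad T=\theta/K^2
\end{equation}
and $\mu$, $\theta$ fixed. With the Eisenstein series
$P(x)=1-24\sum_{l\ge1}lx^l/(1-x^l)$, we define
\begin{eqnarray}
e(\rho)&=&-\frac{g^2\rho}{12t}P(e^{-g/t\rho})
=\frac{\pi^2t\rho^3}{3}P(e^{-4\pi^2t\rho/g})-g\rho^2,\label{e}\\
R(X)&=&\frac g{4t}\sum_{l=-\infty}^{\infty}
{\rm sech}^2\Big[\frac g{2t}\Big(X-\frac l\rho\Big)\Big].\label{R}
\end{eqnarray}
Both vanish for $\rho=0$. Brackets $\langle\cdot\rangle$ denote averages
over $X$.

(A) {\em Magnetization curve.} At $\theta=0$,
\begin{equation}
K^3f_K\to\min_{\rho\ge0}\,[e(\rho)+g_0\rho^2-\mu\rho].
\label{A}
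\end{equation}
The minimizing $\rho$ is unique, $K(1/2-m)\to\rho$, and for every $l$
\begin{equation}
K^4\Gamma_l\to2g_0(\langle R^2\rangle-\rho^2)
+2g_1\langle R^2\rangle\cos2Ql.
\label{corr}
\end{equation}
The energy (\ref{A}) is attained by long blocks of the pattern
\begin{equation}
\delta_j=\gamma K^{-2}\{R(j/K)-\rho+R(j/K)\cos[Q(2j+1)]\},
\label{crystal}
\end{equation}
where the last term is omitted for $\alpha<1/4$.

(B) {\em Saturation field.} One has $h_{\rm sat}>h_0$ for every $K$, and
$K^2(h_{\rm sat}-h_0)\to g^2/12t$.

(C) {\em Positive temperature.} For $\theta>0$ and real $\zeta$ let
$n_F(E)=1/(1+e^{(E-\zeta)/\theta})$ and
\begin{equation}
\rho=\frac1\pi\int_0^\infty\! n_F(tk^2)\,dk,\qquad
\chi(E)=\frac1{2\pi}\int_0^\infty\frac{n_F(tk^2)-n_F(E)}{E-tk^2}\,dk,
\qquad \chi_*=\sup_E\chi(E).
\end{equation}
Let $b_*$ be the largest root of $b=2g_1\rho\tanh(b/\theta)$. Put
$\psi(b)=\theta\ln[2\cosh(b/\theta)]$ for $\alpha>1/4$, and $\psi=0$ for
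$\alpha<1/4$. If
\begin{equation}
(2g_0+3g_1)\chi_*<1,
\label{cond}
\end{equation}
then at the field $\mu=\zeta-\psi(b_*)$
\begin{equation}
K(1/2-m)\to\rho,\qquad K^4\Gamma_l\to2(b_*/\gamma)^2\cos2Ql.
\label{C}
\end{equation}
This covers all fields when $\theta>(2g_0+3g_1)^2/\pi^2t$.

We start the proof with the magnon representation. To obtain $\Gamma_l$ we
allow a dispersive elastic energy
$W=\frac K2\sum_q\kappa(q)|\delta_q|^2$, with $\kappa$ a positive even
trigonometric polynomial. Then $g_0=\gamma^2/2\kappa(0)$ and, for
$\alpha>1/4$, $g_1=\gamma^2/4\kappa(2Q)$. Below, $c$ and $C$ are positive
constants independent of $K$ and $N$.

A minimizing $\delta$ also minimizes the expectation of ${\cal H}$ in its
own Gibbs or ground state. Hence $K(\kappa\delta)_j$ is a difference of
bond energies. Since $1/\kappa$ has summable Fourier coefficients,
$|\delta_j|\le C/K$, and we consider only such distortions. Joining two
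rings costs a bounded energy, so $f_K$ exists by subadditivity.

A state with $n$ reversed spins is a symmetric function
$\Psi(x_1,\dots,x_n)$ that vanishes when two arguments coincide. Its
magnetic energy is the expectation of
$\sum_i({\cal T}+{\cal U}-\mu/K^2)_i$, plus pair repulsions $1+\delta_j$
and $\alpha$ at distances one and two. We drop the repulsions in lower
bounds. The one-body quadratic forms are
${\cal U}[\phi]=-\frac12\sum_j\delta_j|\phi_{j+1}-\phi_j|^2$ and
\begin{equation}
{\cal T}[\phi]=\frac\alpha2\sum_j|(D\phi)_j|^2
+t\sum_j|\phi_{j+1}+\phi_j|^2,\qquad
(D\phi)_j=\phi_{j+1}+\phi_{j-1}-2\cos Q\,\phi_j,
\label{kin}
\end{equation}
where the second sum is present only for $\alpha<1/4$. On many-body
functions ${\cal T}$ and ${\cal U}$ will denote sums over the particles.

For $\alpha>1/4$ we define an envelope with a valley index $\sigma=\pm$,
\begin{equation}
F_\sigma(j)=e^{-i\sigma Qj}\,
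\frac{\phi_{j+1}-e^{-i\sigma Q}\phi_j}{2i\sigma\sin Q}.
\end{equation}
Substitution gives
\begin{equation}
\phi_j=\sum_\sigma e^{i\sigma Qj}F_\sigma(j),\qquad
F_\sigma(j)-F_\sigma(j-1)=
\frac{e^{-i\sigma Qj}(D\phi)_j}{2i\sigma\sin Q},
\label{env}
\end{equation}
and $|F(j)|^2$ is comparable to $|\phi_j|^2+|\phi_{j+1}|^2$. For
$\alpha<1/4$ there is one valley and $F(j)=(-1)^j\phi_j$. In both cases
${\cal T}$ controls the discrete gradient of $F$. The envelope of $\Psi$ is
obtained by applying this map in each variable.

We need two local estimates. Let $I$ be an interval of $r\ge3$ sites, let
$n_I$ count the particles in it, and let ${\cal T}_I$ contain the terms of
(\ref{kin}) that lie inside it. Then
\begin{eqnarray}
&&\max_I|\phi|^2\le C\Big(r{\cal T}_I[\phi]+r^{-1}\sum_I|\phi|^2\Big),
\label{sob}\\
&&{\cal T}_I\ge c\,(n_I-1)_+/r^2.\label{excl}
\end{eqnarray}
The first is the discrete Sobolev inequality for $F$.

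The second is a local exclusion bound of the kind used in
Ref.~\cite{exclusion}. Take two particles in $I$, and $\alpha>1/4$. On
three consecutive sites $1,2,3$, zero kinetic energy requires
\[
\Psi_{13}=2\cos Q\,\Psi_{12},\qquad \Psi_{12}+\Psi_{23}=0,\qquad
\Psi_{13}=2\cos Q\,\Psi_{23},
\]
where we used symmetry and the hard core. As $\cos Q\ne0$, this forces
$\Psi=0$. The three-site form is therefore positive definite, and
$\sum_x|F(x,x)|^2\le C{\cal T}_I[\Psi]$. The hard core thus controls all
four valley components. For $\alpha<1/4$ we simply have $F(x,x)=0$. Now
\[
|F(x,y)|^2\le2|F(x,x)|^2+2r\sum_z|F(x,z+1)-F(x,z)|^2,
\]
and summing over $x,y$ gives (\ref{excl}) for $n_I=2$. Since ${\cal T}_I$
does not move particles into or out of $I$, averaging over pairs gives the
general case.

These estimates prevent collapse. Confine the magnons to a box of about
$LK$ sites, with $L$ fixed, and let $\|\delta\|^2$ be the sum of
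$\delta_j^2$ over the bonds touching it. For every $A>0$ and large $K$ we
claim that
\begin{equation}
K^2({\cal T}/2+{\cal U})\ge An-A^{-1}K^3\|\delta\|^2-C_{A,L}.
\label{stab}
\end{equation}
Put $w_j=|\delta_j|+|\delta_{j-1}|$, so that
$|{\cal U}[\phi]|\le\sum w_j|\phi_j|^2$. As in Ref.~\cite{weidl}, we cover
the box by consecutive intervals adapted to $w$. Each one ends as soon as
$r\sum_Iw\ge\epsilon$ or $r=\lfloor\epsilon K\rfloor$. Because $w\le C/K$,
they all have $r\ge3$ and $r\sum_Iw\le C\epsilon$.

By (\ref{sob}), the potential $w$ in $I$ is at most
$C\epsilon({\cal T}_I+n_I/r^2)$. By (\ref{excl}), for small $\epsilon$ the
interval then contributes at least $cK^2(n_I-2)/8r^2$ to the left side of
(\ref{stab}). The terms in $n_I$ add up to at least $cn/8\epsilon^2$, which
exceeds $An$ for small $\epsilon$. It remains to bound $\sum_IK^2/r^2$. Fix
$s<\epsilon/2$. There are at most $L/s+1$ intervals with $r\ge sK$, and
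they give a constant. A shorter interval has $\epsilon^2\le r^3\sum_Iw^2$,
so $K^2/r^2\le sK^3\sum_Iw^2/\epsilon^2$. Taking $s$ small proves
(\ref{stab}).

We turn now to the limit $K\to\infty$ in one box, along distortions with
$K^3\|\delta\|^2$ bounded. As functions of $X=j/K$, and along a
subsequence,
\[
-\gamma K^2\delta_j\rightharpoonup v,\qquad
\gamma K^2\delta_je^{-iQ(2j+1)}\rightharpoonup b
\]
weakly in $L^2(0,L)$. For $\alpha<1/4$ all terms containing $b$ are to be
omitted. For $\alpha>1/4$ neither $2Q$ nor $4Q$ is a multiple of $2\pi$, so
terms oscillating with these wave vectors average out. We have
\begin{equation}
\liminf K^2W\ge\int_0^L\Big(\frac{v^2}{4g_0}+\frac{|b|^2}{4g_1}\Big)dX.
\label{el}
\end{equation}
Indeed, there is equality for smooth $v,b$ and
\begin{equation}
\delta_j=\gamma^{-1}K^{-2}
\{-v(j/K)+2\,{\rm Re}[b(j/K)e^{iQ(2j+1)}]\}.
\label{pattern}
\end{equation}
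The general case follows by expanding $W(\delta-\delta')\ge0$ and
optimizing over $\delta'$ of this form.

The limit of $K^2({\cal T}+{\cal U})-\mu n$ is
\begin{equation}
{\cal H}_\infty=\sum_{i=1}^n\left[-t\partial_i^2-\mu+
\left(\begin{array}{cc}v(X_i)&b(X_i)\\ b^*(X_i)&v(X_i)\end{array}\right)_i
\right]
\label{cont}
\end{equation}
on $0<X_1<\dots<X_n<L$, with Dirichlet conditions on the whole boundary.
The $i$th matrix acts on the valley of the $i$th particle. Wave functions
are extended symmetrically in the pairs $(X_i,\sigma_i)$.

To prove this, associate with a smooth $G$ the lattice function
$({\cal J}G)(x)=K^{-n/2}\sum_\sigma e^{iQ\sigma\cdot x}G_\sigma(x/K)$.
The map ${\cal J}$ preserves scalar products in the limit. For
$\alpha>1/4$, Taylor expansion gives
\begin{equation}
KD_i{\cal J}G={\cal J}(2i\sigma_i\sin Q\,\partial_iG)+o(1).
\label{DJ}
\end{equation}
For one particle, $\frac K2|\phi_{j+1}-\phi_j|^2$ equals
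$\gamma[\,|G|^2-2\,{\rm Re}(e^{-iQ(2j+1)}G_+^*G_-)]+o(1)$. With more
particles the same holds after summing over the other coordinates. Thus
$K^2{\cal T}[{\cal J}G]$ and $K^2{\cal U}[{\cal J}G]$ tend to the kinetic
and potential energies of $G$ in (\ref{cont}). For $\alpha<1/4$ the kinetic
energy comes from the second sum in (\ref{kin}). If $G$ is supported away
from the boundary, ${\cal J}G$ obeys the hard core and the repulsions
vanish on it. This provides trial states.

Conversely, let $\Psi$ be normalized states with
$K^2({\cal T}+{\cal U})-\mu n$ bounded above. By (\ref{stab}), $n$ and
$K^2{\cal T}[\Psi]$ are bounded, and we may take $n$ fixed. By (\ref{env})
and Rellich's theorem, a subsequence of the rescaled envelopes converges in
$L^2$ to a function $F\in H^1$ that vanishes outside the box. Moreover
\begin{equation}
\limsup\|\Psi-{\cal J}G\|\le C\|F-G\|
\label{approx}
\end{equation}
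for all smooth $G$, so norms and scalar products pass to the limit. Apply
(\ref{excl}) to intervals of length $2sK$ spaced by $sK$. It shows that the
weight of $F$ in $|X_i-X_k|\le s$ is at most $Cs^2$. Hence $F$ has zero
trace on $X_i=X_k$ and lies in the form domain of (\ref{cont}).

The kinetic energy satisfies $\liminf K^2{\cal T}[\Psi]\ge t\|\nabla F\|^2$.
For $\alpha<1/4$ this is weak lower semicontinuity. For $\alpha>1/4$ we
insert (\ref{DJ}) into
\[
\|KD_i\Psi\|^2\ge2\,{\rm Re}(KD_i{\cal J}G,\Psi)-\|{\cal J}G\|^2,
\]
pass to the limit and optimize over $G$. For the potential energy,
(\ref{sob}) on intervals of length $sK$ and the Schwarz inequality give
\[
K^2\sum_jw_j|\phi_j|^2\le C(s^{3/2}K^2{\cal T}[\phi]+s^{-1/2}\|\phi\|^2).
\]
We apply this in each variable of $\Psi-{\cal J}G$, use (\ref{approx}), and
let first $G\to F$ in $H^1$ and then $s\to0$. It follows that
$K^2{\cal U}[\Psi]$ tends to the potential energy of $F$.

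Now order the eigenvalues $\varepsilon_l$ of
$K^2({\cal T}+{\cal U})-\mu n$ in the box, with all $n$ taken together. By
the last two paragraphs and the min-max principle,
$\liminf\varepsilon_l$ is at least the $l$th eigenvalue of
${\cal H}_\infty$. For $\theta>0$ we must also control the tail. The
one-particle trace of $e^{-K^2{\cal T}/4\theta}$ in the box is at most
$LK\int e^{-K^2\omega(k)/4\theta}dk/2\pi\le C$, where $\omega$ is the
symbol of ${\cal T}$. By (\ref{stab}) with large $A$, the partition
function at temperature $2\theta$ is then bounded by a convergent geometric
series. So $e^{-\varepsilon_l/\theta}\le C/l^2$. By Fatou's lemma, the
lower limit of the scaled free energy of the box is at least the free
energy of ${\cal H}_\infty$.

Next we remove the valley index. Write the partition function of
${\cal H}_\infty$ as a Trotter product with $k$ factors. The Dirichlet heat
kernel is positive, and the valley trace factorizes over the particles. If
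$B$ is the off-diagonal part of the matrix in (\ref{cont}), H\"older's
inequality for traces gives, along the path $X^1,\dots,X^k$ of a particle,
\[
\Big|{\rm Tr}\prod_{l=1}^ke^{-B(X^l)/k\theta}\Big|
\le\prod_{l=1}^ke^{\psi(|b(X^l)|)/k\theta}.
\]
The free energy is therefore at least that of impenetrable scalar
particles, that is, of free spinless fermions,\cite{girardeau} in the
potential $V=v-\psi(|b|)$. At $\theta=0$ this holds with $\psi(|b|)=|b|$.
There is equality if $b$ is constant, and at $\theta=0$ if $b\ge0$. Here
and below, inequalities proved for smooth potentials extend to $L^2$
potentials by continuity.

For a periodic $V$, let ${\cal N}(E)$ be the integrated density of states
of $-t\partial^2+V$. Let $\Omega_\mu[V]=-\int n_F\,{\cal N}\,dE$ be the
grand potential per unit length at chemical potential $\mu$. The $l$th
Dirichlet eigenvalue on one period lies at or above the top of the $l$th
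band. Extending $V$ periodically, we conclude that the free energy of
${\cal H}_\infty$ is at least $L\,\Omega_\mu[V]$.

It remains to pass from one box to the ring. For any $\rho\ge0$ define
\begin{equation}
{\cal G}(v,b)=\Omega_\mu[v-\psi(|b|)]
+\frac{\langle(v-2g_0\rho)^2\rangle}{4g_0}
+\frac{\langle|b|^2\rangle}{4g_1}-g_0\rho^2.
\end{equation}
The parameter $\rho$ is a Lagrange multiplier, and it drops out when
$\langle v\rangle=0$. We claim that
\begin{equation}
\inf{\cal G}\le\liminf K^3f_K\le\limsup K^3f_K\le{\cal G}(v,b).
\label{sandwich}
\end{equation}
On the right, $(v,b)$ is any smooth periodic pair with
$\langle v\rangle=0$ and $b\ge0$, and $b$ is constant if $\theta>0$. On the
left, the infimum is over all periodic pairs. It is assumed to stay finite
under small changes of $\mu$ and of a prefactor of the two elastic terms,
which we verify below. Being concave in these two parameters, it is then
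continuous in them.

For the upper bound, take $L$ to be a multiple of the period. Repeat the
distortion (\ref{pattern}) in adjacent boxes, after subtracting its mean,
which is $o(K^{-2})$. Use products of states ${\cal J}G$, with $G$ in a
finite-dimensional space of functions supported away from the boundary.
Different boxes do not interact in these states. We apply the min-max
principle, let $K\to\infty$, enlarge the space, and finally let
$L\to\infty$.

For the lower bound, put $\bar\delta=2g_0\rho/\gamma K^2$. The constraint
$\sum\delta_j=0$ gives
\[
W(\delta)=W(\delta+\bar\delta)-Ng_0\rho^2/K^3.
\]
Choose cutoff functions $\xi_\beta$, translated by $\lfloor LK\rfloor$ from
each other, with $\sum_\beta\xi_\beta^2=1$ and slopes at most
$C/(K\sqrt L)$. Their supports are boxes of about $(L+\sqrt L)K$ sites.
Since ${\cal T}+{\cal U}$ is bounded and has range two, the IMS formula
gives the one-body inequality
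\[
{\cal T}+{\cal U}\ge\sum_\beta\xi_\beta({\cal T}+{\cal U})\xi_\beta
-C/LK^2.
\]
The map $\phi\mapsto(\xi_\beta\phi)_\beta$ is an isometry. Its second
quantization\cite{lewin} embeds the hard-core states of the ring in the
tensor product of the hard-core spaces of the boxes. By the min-max
principle, the magnetic free energy of the ring is at least the sum of
those of the boxes, with $\mu$ raised by $\eta=C/\sqrt L$.

The overlaps cover a fraction $O(L^{-1/2})$ of the ring. Averaging over
translations of the boxes, we find a position for which
$W(\delta+\bar\delta)$ is at least $1-\eta$ times the sum of the elastic
energies of its restrictions to the boxes. By (\ref{stab}), the scaled free
energy of a box, elastic part included, is at least
$cK^3\|\delta\|^2-C$. So only distortions with bounded $K^3\|\delta\|^2$
matter, and the one-box result applies together with (\ref{el}). Letting
$K\to\infty$ and then $L\to\infty$ proves (\ref{sandwich}).

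We now minimize ${\cal G}$ at $\theta=0$. The core of this is the
Peierls-Fr\"ohlich problem, whose solution by a one-gap potential is due to
Belokolos.\cite{belokolos} We include a short proof of global minimality in
the form that we need. By rescaling $X$ we set $t=1$.

We use the following standard facts.\cite{mo} For smooth real $V$ of period
$L$, the quasimomentum $p(z)$ is analytic in the upper half plane and
continuous up to the real axis. There $p=\pi{\cal N}+i\Lambda$, where
$\Lambda\ge0$ vanishes on the spectrum. Uniformly on the semicircles
$|z|=[\pi(l+1/2)/L]^2$, $l\to\infty$,
\begin{equation}
p(z)=z^{1/2}-\frac{\langle V\rangle}{2z^{1/2}}
-\frac{\langle V^2\rangle}{8z^{3/2}}+o(|z|^{-3/2}).
\label{asym}
\end{equation}

Given $\rho>0$, choose the elliptic modulus so that the complete integrals
satisfy ${\bf K}'/{\bf K}=2\pi\rho/g$, and put $a=g{\bf K}'/\pi$. Then
\begin{equation}
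R(X)=\frac a\pi[{\bf K}'{\rm dn}^2(aX)-{\bf K}'+{\bf E}'].
\label{dn}
\end{equation}
This classical identity holds because both sides have the same periods, the
same principal parts and, by Legendre's relation, the same mean. Thus
$V_*=-2gR=-2a^2{\rm dn}^2(aX)+{\rm const}$ is a Lam\'e
potential.\cite{fgl} Its spectrum is $[E_0,E_1]\cup[E_2,\infty)$, with
$E_2-E_0=a^2$ and $E_1-E_0=a^2k'^2$, where $k'$ is the complementary
modulus. Its local density of states is
\[
\frac{|E_0+a^2{\rm dn}^2(aX)-E|}{2\pi|Y(E)|},\qquad
Y(z)=\prod_{i=0}^2(z-E_i)^{1/2}.
\]
Integrating over the first band with $E=E_0+a^2k'^2\sin^2\varphi$ gives
(\ref{dn}). So $R$ is the density of the filled first band.

In the upper half plane define
\[
\Theta(z)=1+A_*\int_{E_0}^z\frac{E-E_*}{iY(E)}\,dE.
\]
Fix $E_*\in(E_0,E_1)$ by $\Theta(E_1)=1$, and $A_*>0$ by $\Theta(E_2)=0$.
Following the phase of $Y$ along the real axis, we find that $\Theta$ is
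real and at least 1 below $E_0$. It is real and decreases from 1 to 0 in
the gap. On the two bands ${\rm Im}\,\Theta\le0$, while ${\rm Re}\,\Theta$
equals 1 on the first and 0 on the second. Put
$\mu_\rho=E_1+\int_{E_1}^{E_2}\Theta\,dE$, which lies inside the gap. For
any $V$, the function ${\cal N}$ is nonnegative and nondecreasing, and
$\Lambda\ge0$. Therefore
\begin{equation}
-\Omega_{\mu_\rho}[V]=\int_{-\infty}^{\mu_\rho}{\cal N}\,dE
\le\int{\cal N}\,{\rm Re}\,\Theta\,dE
\le\frac1\pi\,{\rm Re}\int\Theta\,p\,dE,
\end{equation}
with equality for $V=V_*$.

At infinity $\Theta=-iz^{1/2}(c_0+c_1/z+c_2/z^2+\dots)$ with real $c_i$.
There is no additive constant, because $\Theta$ is real below $E_0$ and
imaginary above $E_2$. Closing the contour and using (\ref{asym}) gives
\[
\Omega_{\mu_\rho}[V]+c_0\langle V^2\rangle/8+c_1\langle V\rangle/2\ge c_2,
\]
again with equality for $V_*$. The first variation at $V_*$ must vanish, so
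$R+c_0V_*/4+c_1/2=0$. Hence $c_0=2/g$ and $c_1=0$, and
\begin{equation}
\Omega_{\mu_\rho}[V]+\langle V^2\rangle/4g\ge e(\rho)-\mu_\rho\rho,
\label{PF}
\end{equation}
where $e(\rho)$ stands for the energy density of the first band of $V_*$
plus $\langle V_*^2\rangle/4g$.

To identify $e$, note that stationarity at fixed period gives
$\partial e/\partial g=-\langle R^2\rangle$, and that
$e\to\pi^2\rho^3/3$ as $g\to0$. The Fourier series of (\ref{R}) gives
\[
\langle R^2\rangle=\rho^2\Big(1+2\sum_{l\ge1}\frac{y_l^2}{\sinh^2y_l}\Big),
\qquad y_l=2\pi^2l\rho/g.
\]
Integration over $g$ yields the second form in (\ref{e}). The first follows
from the modular relation
$P(e^{-2\pi/y})=-y^2P(e^{-2\pi y})+6y/\pi$. Using the Lam\'e state of
another density as a trial state in (\ref{PF}) shows that $\mu_\rho$ is the
slope of a supporting line of $e$. So $e$ is convex and
$\mu_\rho=e'(\rho)$. Letting $\rho\to0$ shows that
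$\Omega_\mu[V]+\langle V^2\rangle/4g\ge0$ for all $\mu\le e'(0)$.

We restore $t$, so that $e'(0)=-g^2/12t$. In ${\cal G}$ we take for $\rho$
the minimizer of (\ref{A}), which is unique by strict convexity. With
$V=v-2g_0\rho-|b|$, the Schwarz inequality and (\ref{PF}) give
\[
{\cal G}\ge\Omega_{\mu-2g_0\rho}[V]+\langle V^2\rangle/4g-g_0\rho^2
\ge e(\rho)+g_0\rho^2-\mu\rho.
\]
The same argument gives a finite bound for any $\mu$ and any positive
elastic prefactor. Equality holds for $v=-2g_0(R-\rho)$ and $b=2g_1R$,
which satisfy $\langle v\rangle=0$. With (\ref{sandwich}), this proves
(\ref{A}) and (\ref{crystal}).

Now take $\kappa(q)=1+\epsilon\cos lq$. The function $K^3f_K$ is concave in
$\mu$ and in $\epsilon$, with supergradients $-K(1/2-m)$ and
$K^4\Gamma_l/2$. Its limit is differentiable, so these converge to its
derivatives. This gives $K(1/2-m)\to\rho$ and (\ref{corr}), and completes
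(A).

For (B), note that $h_{\rm sat}$ is the smallest field with $f_K=0$ at
$T=0$. If $\mu>-g^2/12t$, then $f_K<0$ for large $K$ by (\ref{A}). If
$\mu<-g^2/12t$, we localize with $\bar\delta=0$ and take $L$ so large that
\[
\Delta=-\frac{g^2}{12t(1-\eta)^2}-\mu-\eta>0.
\]
Suppose that, for arbitrarily large $K$, some box state with $n\ge1$ has
nonpositive energy, elastic part included. Its limit is a continuum state
with $n\ge1$ and nonpositive energy. But that energy is at least
$n\Delta$, by the $\rho\to0$ case of (\ref{PF}). So for large $K$ every
box has nonnegative energy, and $f_K=0$ exactly. This proves the limit in
(B). Since $f_K$ is nondecreasing in $K$ at fixed $h$, the field
$h_{\rm sat}$ is nonincreasing in $K$. It therefore exceeds $h_0$ for all
$K$.

Finally, we treat $\theta>0$. With $t=1$, the function
$Z(z)=z^{1/2}p(z)-z+\langle V\rangle/2$ behaves as
$-\langle V^2\rangle/8z$ by (\ref{asym}). Its imaginary part on the real
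axis is $\sqrt E\,\Lambda$ for $E>0$ and $\pi\sqrt{|E|}\,{\cal N}$ for
$E<0$. Both are nonnegative, so $Z(z)=\int d\nu(E)/(E-z)$, where
$d\nu={\rm Im}\,Z\,dE/\pi$ is positive and has mass
$\langle V^2\rangle/8$.

For $E<0$ we have ${\cal N}dE=d\nu/\sqrt{|E|}$. For $E>0$ we have
$\pi\sqrt E\,{\cal N}=E-\langle V\rangle/2+{\rm Re}\,Z$. We insert these in
$\Omega_\zeta$ and use the antisymmetry of the Hilbert transform. The
principal value of $\int_0^\infty dk/(E-k^2)$ is $0$ for $E>0$ and
$-\pi/(2\sqrt{|E|})$ for $E<0$. The result, valid for any $t$ by rescaling,
is
\begin{equation}
\Omega_\zeta[V]=\Omega_\zeta[0]+\rho\langle V\rangle-4\int\chi\,d\nu
\ge\Omega_\zeta[0]+\rho\langle V\rangle
-\frac{\chi_*}2\langle V^2\rangle.
\label{trace}
\end{equation}

For $\alpha>1/4$, regard $b^2$ as a function of $\psi$ and put
$x=b/\theta$. Its first derivative is $2b\coth x$. Its second derivative is
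\[
2\coth x\,(\coth x-x/\sinh^2x)\ge4/3.
\]
This inequality is equivalent to
$\sinh x\cosh x-x\ge\frac23\sinh^3x/\cosh x$, which follows by comparing
derivatives. At $\psi(b_*)$ the derivative of $b^2/4g_1$ equals $\rho$ if
$b_*>0$. If $b_*=0$ it is at least $\rho$, and $\psi$ can only increase.
With $u=\psi(|b|)-\psi(b_*)$ we get in both cases
$(|b|^2-b_*^2)/4g_1\ge\rho u+u^2/6g_1$. Using (\ref{trace}) with $V=v-u$,
\begin{equation}
{\cal G}(v,b)-{\cal G}(0,b_*)\ge
\Big\langle\frac{v^2}{4g_0}+\frac{u^2}{6g_1}
-\frac{\chi_*}2(v-u)^2\Big\rangle.
\end{equation}
For $\alpha<1/4$ the same holds without $u$. This quadratic form is
positive definite under (\ref{cond}). As $|b|\le\psi(|b|)$, that also gives
the finiteness required in (\ref{sandwich}). Hence
$K^3f_K\to{\cal G}(0,b_*)$.

The convexity bound gives $d\psi(b_*)/d\rho\le3g_1$, and
$d\rho/d\zeta=\chi(0)$. So $d\mu/d\zeta\ge1-3g_1\chi_*>0$, and $\zeta$,
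$\rho$, $b_*$ are locally continuous functions of $\mu$ and $\epsilon$. The
derivatives of ${\cal G}(0,b_*)$ at fixed $b_*$ are then continuous
supergradients of the concave limit, which is therefore differentiable.
Equation (\ref{C}) follows as before. The integrand of $\chi(E)$ is at most
$\min\{1/4\theta,\,(\sqrt t\,k-\sqrt{E_+})^{-2}\}$, so
$\chi_*\le1/(\pi\sqrt{t\theta})$. Also $\mu\to\pm\infty$ as
$\zeta\to\pm\infty$, because $b_*\le2g_1\rho$. This gives the last
statement of (C) and ends the proof.

These results change the picture obtained with a uniform or alternating
lattice. The magnetization curve is $\mu=e'(\rho)+2g_0\rho$. It leaves
saturation linearly, $1/2-m\simeq K(h_{\rm sat}-h)/\gamma^2$, and crosses
over to the square-root law only for $\rho\gg g/t$. By (\ref{corr}) there
is no dimerization at leading order. For $\alpha>1/4$, the fraction of the
elastic energy stored at $\pm2Q$ is $1/3$ at saturation and tends to 1 as
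$\rho$ grows. A sinusoid with $q=\pi(1+2m)$ misses this component, because
that wave vector tends to zero modulo $2\pi$. The component is produced by
the standing wave formed from the two valleys. In the region (\ref{cond})
it sets in continuously at $\theta=2g_1\rho$, so the M-U boundary is, to
leading order,
\begin{equation}
T_{MU}=\frac1{2K}\Big(1+\frac1{4\alpha}\Big)^2\Big(\frac12-m\Big).
\end{equation}
For the value $\alpha=0.36$ used by RK, $\pm2Q$ is equivalent to
$\mp0.51\pi$, and $h_{\rm sat}\simeq2.067+1.04/K^2$.

In summary, we have obtained the magnetization curve, the saturation field,
the leading wave vectors of the M phase and, for $\alpha>1/4$, part of the
M-U boundary of the frustrated SP chain near saturation. Apart from the
inequality $h_{\rm sat}>h_0$, the results are limits for $K\to\infty$. We
have not bounded the corrections at a given $K$, and the limits are not
uniform as $\alpha\to1/4$. Equations (\ref{corr}) and (\ref{C}) hold for
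all minimizers, but we have not shown that (\ref{crystal}) is the only
optimal pattern. The D-M transition lies outside the regime treated here.

\end{document}
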